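\documentclass{article}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\parent}{parent}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pair}{\textsc{Pair}}

\title{A simpler well-separated pair decomposition for low density graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low density graphs are a model for road networks that allows grids, dead ends and edge crossings. Gudmundsson and Wong showed that the shortest path metric of a $\lambda$-low-density graph on $n$ vertices has a $(1/\eps)$-well-separated pair decomposition with $O(n\lambda^2\eps^{-4}\log n)$ pairs, and derived an approximate distance oracle from it. Their proof couples a modified quadtree in the plane with a hierarchy of nets in the graph.

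We give a short proof that needs neither. We walk around an arbitrary spanning tree, cut the walk into dyadic intervals of time, and run the usual pairing recursion on the pieces. One packing argument bounds the number of pairs, whatever the spread. The bound improves to $O(n\lambda\eps^{-2}\log n)$, and the construction is deterministic and runs in that time. We also recover the membership and distance oracles, with constant query time.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

A map of a continent is too large for a table of all its distances. A well-separated pair decomposition (WSPD)~\cite{CK} compresses such a table, by grouping its entries into a few rectangles on which the distance is almost constant. General graphs do not have small WSPDs, so one needs an assumption that road networks satisfy. Low density~\cite{Stappen,DHW} is such an assumption. It limits the number of long edges that pass through a small disc, and it has been confirmed by measurements on the maps of several cities~\cite{Chen}.

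Gudmundsson and Wong~\cite{GW} proved that low density graphs have WSPDs of near-linear size. To our knowledge, theirs is the only proof so far. Its length has three sources.

\textbf{Two hierarchies.} They start from a Euclidean WSPD and cut each of its sets into clusters of small graph diameter. The clusters come from a net-tree, which is built by randomised graph clustering and is matched to the quadtree by three-dimensional range searching.

\textbf{Unbounded spread.} To make the bound independent of the spread, they introduce a semi-compressed quadtree and the semi-weight of a WSPD, and they strengthen a known bound on edge lengths.

\textbf{Queries.} Their oracle must locate a vertex in both hierarchies, for which they add a semi-compressed net-tree.

\begin{question}\label{q}
Do one hierarchy and one counting argument suffice?
\end{question}

\subsection{Contributions}

We show that they do. Our hierarchy is a binary tree on the vertices, listed in the order in which a walk first visits them. The WSPD is built without computing a single shortest path. Section~\ref{sec:size} proves the size bound from the definitions alone, and Section~\ref{sec:time} does the same for the running time. Only the oracles rely on outside results, namely hashing, predecessor search in very small sets, and a separator theorem that is also used in~\cite{GW}. Each bound of~\cite{GW} is matched or improved, see Table~\ref{tab}.

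\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
& Gudmundsson and Wong~\cite{GW} & This paper\\ \hline\hline
Number of pairs, oracle size & $O(n\lambda^2\eps^{-4}\log n)$ & $O(n\lambda\eps^{-2}\log n)$\\ \hline
Building the WSPD & $O(n\lambda^2\eps^{-4}\log^2 n)$ expected & $O(n\lambda\eps^{-2}\log n)$ deterministic\\ \hline
Building the membership oracle & $O(n\lambda^2\eps^{-4}\log^2 n)$ expected & $O(n\lambda\eps^{-2}\log n)$ expected\\ \hline
Building the distance oracle & $O(n^{3/2}\lambda^3\eps^{-4}\log n)$ expected & $O(n^{3/2}\lambda^2\eps^{-2}\log n)$ expected\\ \hline
Query time & $O(1)$ & $O(1)$\\ \hline
\end{tabular}
\caption{Bounds for a $\lambda$-low-density graph on $n$ vertices.}
\label{tab}
\end{table}

\subsection{Previous work}

Callahan and Kosaraju~\cite{CK} introduced the WSPD and the pairing recursion, which we use in the compressed quadtree form found in Har-Peled's book~\cite{HP}. The closest algorithm to ours is that of Gao and Zhang~\cite{GZ} for unit disc graphs. They pair up pieces of a spanning tree, bounding diameters inside the tree and certifying separation in the plane. We take this idea from them, along with the passage from a WSPD to a distance oracle. Their pieces are balanced by number of vertices, which suits edges of bounded length. Ours are cut from a walk by length.

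Driemel, Har-Peled and Wenk~\cite{DHW} bounded the length of a low density curve inside a region by covering the region with small cells, and used this to charge nearby parts of two curves to vertices. Lemma~\ref{lem:length} is the elementary case of their covering argument. Blank, Driemel, Har-Peled and Richter~\cite{BDHR} use hierarchies of subcurves to cut the parameter space of two $c$-packed curves into few rectangles, which resembles our treatment of the walk.

Several ideas come from Gudmundsson and Wong~\cite{GW}, although we use none of their lemmas. They too disregard features that are $n$ times smaller than the current scale, a standard device against large spread. Our charging of a pair to its heavier side takes the place of their AM-GM step. Our membership query follows their plan of trying a constant number of scales and using heavy paths~\cite{ST}, and our distance oracle is filled in with separators, as theirs is. What is new here is the use of a timed walk as the only hierarchy, and the count in Section~\ref{sec:count}.

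\subsection{Other graph classes}

For unit disc graphs, Har-Peled, Raichel and Robson~\cite{HRR} improved the $O(n\eps^{-4}\log n)$ bound of~\cite{GZ} to $O(n\eps^{-2}\log n)$, by packing disjoint paths into a disc. Lemma~\ref{lem:packing} is an argument of this kind for edges of arbitrary length. Recently, de Berg, Gudmundsson and Wong~\cite{BGW} and Gao~\cite{Gao} removed the factor $\log n$ for unit disc graphs. Both proofs use nets in the graph metric and rely on edges having length at most one. Linear size is also known for doubling metrics~\cite{HM} and for $c$-packed graphs~\cite{DGRSW}. None of these classes contains all low density graphs.

The lanky graphs of Le and Than~\cite{LT} do contain them, and it was asked in~\cite{GW} whether the results extend that far. Remark~\ref{rem:lanky} shows that they do.

\section{Definitions}

Throughout, $G=(V,E)$ is a graph on $n\ge 2$ distinct points of the plane. Its edges are straight segments, weighted by their lengths. We write $\|u-v\|$ for Euclidean distance, and $d_G$ and $\diam_G$ for distance and diameter in $G$. As in the proofs of~\cite{GW}, the graph is connected, so that $d_G$ is a metric, and $0<\eps\le 1$. Powers of two may have negative exponents.

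\begin{definition}[Low density, lanky]
The graph $G$ is \emph{$\lambda$-low-density} if every disc, of any radius $r$, meets at most $\lambda$ edges of length at least $r$. It is \emph{$\lambda$-lanky} if every disc centred at a vertex, of any radius $r$, contains exactly one endpoint of at most $\lambda$ edges of length at least $r$.
\end{definition}

The first property implies the second, and both pass to subgraphs. A tiny disc around a vertex shows that all degrees are at most $\lambda$.

\begin{definition}[WSPD]
A \emph{$(1/\eps)$-WSPD} of $G$ is a family of pairs $\{A,B\}$ of disjoint vertex sets with two properties. Each pair satisfies $\max(\diam_G(A),\diam_G(B))\le\eps\cdot d_G(A,B)$. For any distinct $u,v\in V$, exactly one pair has $u$ on one side and $v$ on the other.
\end{definition}

\begin{definition}[Oracles]
Given distinct $u,v\in V$, a \emph{membership oracle} returns that unique pair, and a \emph{$(1+\eps)$-approximate distance oracle} returns a number between $d_G(u,v)$ and $(1+\eps)\,d_G(u,v)$.
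\end{definition}

Our model of computation is that of~\cite{GW}, the floating-point word RAM of Har-Peled and Mendel~\cite{HM}. A word has at least $\log_2 n$ bits and holds a coordinate, an exponent or an index. Arithmetic, floors, logarithms and the usual word operations take unit time. Like~\cite{GW}, we disregard the small relative error in a computed length.

\section{Technical overview}

Walk around a spanning tree at roughly unit speed. Two vertices that are visited at nearby times are close in $G$, and two vertices that are far apart in the plane are far apart in $G$. So two pieces of the walk of duration $r$ are well-separated as soon as they lie about $r/\eps$ apart in the plane. If they lie closer, we halve them and try again.

The task is to count the close pairs. A piece with $k$ edges spends most of its time on edges of length $\Omega(r/k)$. By low density, only $O(\lambda\eps^{-2}k)$ such pieces fit into a disc of radius $r/\eps$. Hence, if each close pair is charged to the piece with more edges, a piece pays $O(\lambda\eps^{-2})$ per edge. Edges shorter than $r/(8n)$ are too short to matter even when taken together, so each edge pays at only $O(\log n)$ scales.

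Section~\ref{sec:size} makes this precise, Section~\ref{sec:time} implements it, and Section~\ref{sec:oracles} adds the oracles. The outcome is as follows.

\begin{theorem}[summary of Theorems~\ref{thm:size}, \ref{thm:time}, \ref{thm:member} and~\ref{thm:distance}]
A $\lambda$-low-density graph on $n$ vertices has a $(1/\eps)$-WSPD with $O(n\lambda\eps^{-2}\log n)$ pairs. It has a membership oracle and a $(1+\eps)$-approximate distance oracle of that size with $O(1)$ query time. The construction times are those of Table~\ref{tab}.
\end{theorem}

\section{WSPD of near-linear size}\label{sec:size}

In this section we define the hierarchy, pair up its nodes, and count the pairs.

\subsection{The tour and its blocks}

Take any spanning tree of $G$ and walk around it in depth-first order, starting at time $0$. This \emph{tour} has $2n-2$ \emph{steps}, two along each tree edge. Each step is made at constant speed, and its duration is the length of its edge rounded up to a power of two. (The rounding is only needed in Section~\ref{sec:time}.) The speed is therefore always between $1/2$ and $1$. We identify a step with the half-open time interval that it occupies, and we let $t(v)$ be the start of the first step that leaves $v$. For all vertices $u$ and $v$,
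\begin{equation}\label{eq:sandwich}
\|u-v\|\le d_G(u,v)\le |t(u)-t(v)|.
\end{equation}

\begin{definition}[Block]
A \emph{dyadic interval} has the form $I=[j\rho,(j+1)\rho)$, where $\rho$ is a power of two and $j\ge0$ is an integer. If $V_I=\{v: t(v)\in I\}$ is nonempty, we call it a \emph{block}, or more precisely a \emph{$\rho$-block}. We say that $I$ \emph{splits} if both of its halves have nonempty vertex sets.
\end{definition}

A block $A$ with at least two vertices equals $V_I$ for exactly one splitting interval $I$, the shortest dyadic interval that contains $t(A)$. The \emph{width} of $A$ is $\ell(A)=|I|$, and its \emph{children} are the blocks of the two halves of $I$. A single vertex has width $0$. The blocks thus form a binary tree with root $V$ and $n$ leaves, the compressed quadtree of the $n$ times $t(v)$. Setting $\ell(\parent(V))=\infty$, we have three immediate properties.
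\begin{enumerate}[noitemsep,label=(B\arabic*)]
\item Exactly $n-1$ dyadic intervals split.
\item $\diam_G(A)\le\ell(A)$, by~\eqref{eq:sandwich}.
\item $A$ is a $\rho$-block for every power of two $\rho$ with $\ell(A)\le\rho<\ell(\parent(A))$.
\end{enumerate}
Each block has a \emph{leader}, which is one of its vertices. Any choice will do until Section~\ref{sec:oracles}.

\subsection{Pairing the blocks}

Let $s=2+1/\eps$. The whole algorithm is the call $\Pair(V,V)$ to the following procedure.

\begin{quote}
$\Pair(A,B)$. Let $a$ and $b$ be the leaders of $A$ and $B$, and let $r=\max(\ell(A),\ell(B))$.
\begin{itemize}[noitemsep,topsep=2pt]
\item If $\|a-b\|\ge sr$, report $(A,B)$.
\item Otherwise, replace each of $A$ and $B$ that has width $r$ by its two children, and call \Pair{} on the two or four resulting pairs.
\end{itemize}
\end{quote}
We call $r$ the \emph{scale} of the call. In the second case, we say that the call \emph{branches}.

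\begin{lemma}\label{lem:correct}
\begin{enumerate}[noitemsep,label=(\alph*)]
\item The reported pairs with $A\ne B$, taken as unordered pairs, form a $(1/\eps)$-WSPD of $G$.
\item Let $\Pair(A,B)$ have scale $r$ and let its caller have scale $r'$, where $r'=\infty$ for the first call. Then $r<r'$, and $A$ and $B$ are $\rho$-blocks for every power of two $\rho$ with $r\le\rho<r'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A branching call has $r>0$. Its subcalls have smaller scales, and they partition $A\times B$. So the recursion ends, no pair is called twice, and the reported pairs partition $V\times V$. If $(A,B)$ is reported, then by~\eqref{eq:sandwich} and (B2), all $u\in A$ and $v\in B$ satisfy
\begin{equation}\label{eq:far}
d_G(u,v)\ge\|u-v\|\ge\|a-b\|-2r\ge r/\eps .
\end{equation}
Both diameters are at most $r$, so the pair is well-separated. Its sides are disjoint unless $A=B$ is a single vertex. By symmetry $(B,A)$ is reported as well, and (a) follows.

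If $A\neq V$, then $\parent(A)$ was replaced by a call of scale $\ell(\parent(A))$ higher up in the recursion. Scales decrease, so $\ell(\parent(A))\ge r'$. The same holds for $B$, and (b) follows from (B3).
\end{proof}

\subsection{Counting the pairs}\label{sec:count}

Low density enters the count only through the next lemma.

\begin{lemma}[Length bound]\label{lem:length}
Let $0<\delta\le R$. During steps of duration at least $\delta$, the tour spends a total time of $O(\lambda R^2/\delta)$ inside any disc of radius $R$.
\end{lemma}

\begin{proof}
Cover the disc with $O(R^2/\delta^2)$ discs of radius $\delta/2$. The steps in question follow edges of length at least $\delta/2$, so at most $2\lambda$ of them meet any one small disc. Each stays in it for time at most $2\delta$.
\end{proof}

\begin{definition}[Weight]
The \emph{weight} $w(I)$ of a dyadic interval $I$ is the number of steps that are contained in $I$ and have duration at least $|I|/(8n)$, plus one if $I$ splits.
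\end{definition}

A step of duration $\sigma$ is counted only by intervals whose length is between $\sigma$ and $8n\sigma$, and by at most one interval of each length. Together with (B1), this gives
\begin{equation}\label{eq:weight}
\sum_I w(I)=O(n\log n),
\end{equation}
where the sum is over all dyadic intervals. Next we show that light intervals cannot crowd together.

\begin{lemma}[Packing]\label{lem:packing}
Let $p$ be a point, let $r$ be a power of two, and let $k\ge1$. There are $O(\lambda s^2k)$ dyadic intervals $J$ such that $|J|=r$, $w(J)\le k$, and some vertex of $V_J$ is within Euclidean distance $sr$ of $p$.
\end{lemma}

\begin{proof}
At most one such interval extends past the end of the tour. Let $J$ be any other, and let $\delta=r/(12k)$.

The steps of duration less than $r/(8n)$ take time at most $r/4$ in total, since the tour has fewer than $2n$ steps. At most $k+2\le 3k$ other steps overlap $J$, namely at most $k$ inside it and one at each end. Those among them of duration less than $\delta$ take time at most $3k\delta=r/4$. So at least half of $J$ is spent on steps of duration at least $\delta$.

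Throughout $J$, the tour stays in the disc $Q$ of radius $R=(s+1)r$ around $p$. The intervals $J$ are disjoint, so by Lemma~\ref{lem:length} their number is $O(\lambda R^2/\delta)/(r/2)=O(\lambda s^2k)$.
\end{proof}

\begin{theorem}\label{thm:size}
On a $\lambda$-low-density graph with $n$ vertices, $\Pair(V,V)$ makes $O(n\lambda\eps^{-2}\log n)$ calls. In particular, the graph has a $(1/\eps)$-WSPD with $O(n\lambda\eps^{-2}\log n)$ pairs.
\end{theorem}

\begin{proof}
A call has at most four subcalls, so it suffices to count the branching calls. Let $\Pair(A,B)$ be one, with scale $r$. By Lemma~\ref{lem:correct}(b), we have $A=V_I$ and $B=V_J$ for dyadic intervals $I$ and $J$ of length $r$. The ordered pair $(I,J)$ determines the call, and the two leaders are less than $sr$ apart. One of the two blocks has width $r$, so its interval splits, and $\max(w(I),w(J))\ge1$.

Charge the call to the heavier of $I$ and $J$, breaking ties arbitrarily. Lemma~\ref{lem:packing}, with $p$ the leader of $V_I$ and $k=w(I)$, shows that an interval $I$ is charged $O(\lambda s^2w(I))$ times. By~\eqref{eq:weight} the total is $O(\lambda s^2n\log n)$, and $s\le 3/\eps$.
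\end{proof}

\section{Constructing the WSPD}\label{sec:time}

Only the tree of blocks remains to be built. A time $t(v)$ is a sum of numbers of very different sizes and need not fit in a word, so we avoid storing it as a number.

\begin{theorem}\label{thm:time}
The WSPD of Theorem~\ref{thm:size} can be computed deterministically in $O(n\lambda\eps^{-2}\log n)$ time.
\end{theorem}

\begin{proof}
Depth-first search gives the tour in $O(\lambda n)$ time. Number the vertices so that $t(v_1)<\dots<t(v_n)$. Every block is then a range of indices, and we represent it that way. Let $g_i$ be the length of the shortest dyadic interval that contains $t(v_i)$ and $t(v_{i+1})$.

To find the $g_i$, follow the tour and keep the positions of the 1-bits of the current time in a balanced search tree. A step of duration $2^j$ is a binary increment: while $j$ is present, delete it and increase $j$ by one; then insert $j$. There is one insertion per step, so all increments take $O(n\log n)$ time. The inserted position $j$ is the highest bit in which the start and end of the step differ. Hence $g_i$ is the maximum of $2^{j+1}$ over the positions $j$ inserted between $t(v_i)$ and $t(v_{i+1})$.

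A block $\{v_x,\dots,v_y\}$ with $x<y$ has width $\max(g_x,\dots,g_{y-1})$, and its children meet at the unique index that attains this maximum. So we obtain the tree by starting from single vertices and, in increasing order of $g_i$, merging the range that ends at $v_i$ with the range that starts at $v_{i+1}$. This takes $O(n\log n)$ time. After that, each call to \Pair{} takes constant time, and Theorem~\ref{thm:size} applies.
\end{proof}

\section{Membership and distance oracle}\label{sec:oracles}

\subsection{Membership oracle}

The Euclidean distance between two query vertices tells us at which scale to look for their pair, and the leaders at that scale identify it. We use two standard data structures.

\begin{fact}[Fredman, Koml\'os and Szemer\'edi~\cite{FKS}]\label{fact:hash}
A table with $K$ one-word keys can be built in $O(K)$ space and expected time, so that a lookup takes $O(1)$ time in the worst case.
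\end{fact}

\begin{fact}[P\u{a}tra\c{s}cu and Thorup~\cite{PT}]\label{fact:pred}
On a word RAM with $W$-bit words, a set of $k\le W$ one-word integers can be stored in $O(k)$ space, so that insertions and predecessor queries take $O(1)$ time.
\end{fact}

From now on, a block inherits its leader from the child with more vertices, with ties broken arbitrarily.

\begin{theorem}\label{thm:member}
The WSPD of Theorem~\ref{thm:size} has a membership oracle with $O(1)$ query time. Its size and expected construction time are $O(n\lambda\eps^{-2}\log n)$.
\end{theorem}

\begin{proof}
First, we arrange to find the leader of the $\rho$-block containing a vertex $u$ in constant time. By (B3), this block is the highest ancestor of $\{u\}$ of width at most $\rho$. On the path from $\{u\}$ to the root, the leader changes only where the number of vertices at least doubles, so at most $\log_2n$ times. Store these changes by Fact~\ref{fact:pred}, keyed by the exponent of the width at which they occur. A predecessor query for $\log_2\rho$ then gives the leader, which is $u$ itself if there is no predecessor. To record all changes, scan for each block the child that does not supply its leader. This takes $O(n\log n)$ time and space.

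Second, store each reported pair $(A,B)$ in a table by Fact~\ref{fact:hash}, keyed by the indices of its leaders $(a,b)$. The keys are distinct, since the products $A\times B$ are disjoint.

Given distinct $u$ and $v$, let $D=\|u-v\|$ and try each of the at most four powers of two $\rho$ in $(\eps D/10,\eps D]$. Find the leaders of the $\rho$-blocks of $u$ and $v$, and look them up in the table. If this yields a pair whose index ranges contain $u$ and $v$, return it.

To see that some $\rho$ succeeds, let $(A,B)$ be the reported pair with $u\in A$ and $v\in B$. Let $r$ be its scale and $r'$ the scale of its caller, which exists since the first call branches. By~\eqref{eq:far} we have $r\le\eps D$. The caller branched, and its blocks contain $u$ and $v$, so $D<(s+2)r'\le 5r'/\eps$. Let $\rho$ be the largest power of two with $\rho\le\eps D$ and $\rho<r'$. Then $\rho>\eps D/10$, so $\rho$ is tried. Also $\rho\ge r$, so by Lemma~\ref{lem:correct}(b) the $\rho$-blocks of $u$ and $v$ are $A$ and $B$.
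\end{proof}

\subsection{Distance oracle}

It remains to attach one graph distance to each pair. We compute these distances by the usual divide and conquer on separators~\cite{LipTar}.

\begin{fact}[Le and Than~\cite{LT}]\label{fact:sep}
There is a constant $c<1$ such that, in any $\lambda$-lanky graph on $m$ points of the plane, one can find in $O(\lambda m)$ expected time a set of $O(\lambda\sqrt m)$ vertices whose removal leaves components with at most $cm$ vertices each.
\end{fact}

\begin{theorem}\label{thm:distance}
A $\lambda$-low-density graph on $n$ vertices has a $(1+\eps)$-approximate distance oracle of size $O(n\lambda\eps^{-2}\log n)$ with $O(1)$ query time. It can be built in $O(n^{3/2}\lambda^2\eps^{-2}\log n)$ expected time.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:member} with $\eps/6$ in place of $\eps$, and store $d_G(a,b)$ with each of the $K=O(n\lambda\eps^{-2}\log n)$ pairs, where $a$ and $b$ are the leaders. On a query $(u,v)$, find its pair $(A,B)$ and return $(1+\eps/3)\,d_G(a,b)$. Both $d_G(u,v)$ and $d_G(a,b)$ lie between $d_G(A,B)$ and $(1+\eps/3)\,d_G(A,B)$. So the answer lies between $d_G(u,v)$ and $(1+\eps/3)^2d_G(u,v)\le(1+\eps)\,d_G(u,v)$.

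We compute the $K$ distances together, starting with $H=G$ and infinite estimates. Find a separator of $H$ by Fact~\ref{fact:sep}. For each separator vertex $x$, run Dijkstra's algorithm from $x$ in $H$, and lower the estimate of each leader pair $(a,b)$ in $H$ to $d_H(a,x)+d_H(x,b)$ if this is smaller. Then delete the separator and recurse on each component, passing down the leader pairs that it contains. The estimates end up exact, because a shortest path from $a$ to $b$ meets the separator of the last subgraph that contains the whole path.

At depth $i$, the subgraphs are disjoint and have at most $c^in$ vertices each. They therefore cost $O(\lambda\sqrt{c^in}\,(\lambda n\log n+K))$ expected time together. Summing the geometric series gives the stated bound.
\end{proof}

\begin{remark}[Lanky graphs]\label{rem:lanky}
All of our theorems hold for $\lambda$-lanky graphs. Only the appeal to Lemma~\ref{lem:length} in the proof of Lemma~\ref{lem:packing} has to be replaced. Each interval $J$ there contains the start of a step, so every step that overlaps $J$ starts or ends in $J$. Such a step has an endpoint in $Q$, and it spends time at most $2\sigma$ in all the intervals $J$ together, where $\sigma$ is the minimum of its duration and $r$. For a fixed $\sigma$, cover $V\cap Q$ with $O(R^2/\sigma^2)$ discs of radius $\sigma/4$ centred at vertices. The edge of the step is longer than $\sigma/2$, so it has exactly one endpoint in one of these discs. Hence there are $O(\lambda R^2/\sigma^2)$ such steps. Summing $O(\lambda R^2/\sigma)$ over the powers of two $\sigma\ge\delta$ gives $O(\lambda R^2/\delta)$, as before.
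\end{remark}

\section{Conclusion}

We have answered Question~\ref{q} by showing that the textbook recursion, run on the dyadic pieces of a walk around any spanning tree, produces a WSPD with $O(n\lambda\eps^{-2}\log n)$ pairs for a low density graph. The analysis is one packing lemma and one charging step, and the same tree of blocks supports both oracles.

Two questions from~\cite{GW} are not addressed here. The first is whether the factor $\log n$ can be removed, as it now has been for unit disc graphs~\cite{BGW,Gao}. Gao~\cite{Gao} shows that pairing the pieces of a zigzag path through a grid by a Euclidean test can produce $\Omega(n\log n)$ pairs, so an arbitrary spanning tree is unlikely to be enough. The second is whether the distance oracle can be built deterministically. In our construction, randomness remains only in Facts~\ref{fact:hash} and~\ref{fact:sep}.

\begin{thebibliography}{99}

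\bibitem{BDHR}
Lotte Blank, Anne Driemel, Sariel Har-Peled, and Marena Richter.
\newblock The quick dog jumps the log.
\newblock arXiv:2607.09917, 2026.

\bibitem{CK}
Paul~B. Callahan and S.~Rao Kosaraju.
\newblock A decomposition of multidimensional point sets with applications to $k$-nearest-neighbors and $n$-body potential fields.
\newblock {\em J. ACM}, 42(1):67--90, 1995.

\bibitem{Chen}
Daniel Chen, Anne Driemel, Leonidas~J. Guibas, Andy Nguyen, and Carola Wenk.
\newblock Approximate map matching with respect to the Fr\'echet distance.
\newblock In {\em Proc. ALENEX}, pages 75--83, 2011.

\bibitem{BGW}
Mark de~Berg, Joachim Gudmundsson, and Sampson Wong.
\newblock A well-separated pair decomposition of linear size for unit-disk graphs.
\newblock arXiv:2611.24295, 2026.

\bibitem{DGRSW}
Lindsey Deryckere, Joachim Gudmundsson, Andr\'e van Renssen, Yuan Sha, and Sampson Wong.
\newblock A WSPD, separator and small tree cover for $c$-packed graphs.
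\newblock In {\em Proc. WADS}, pages 21:1--21:15, 2025.

\bibitem{DHW}
Anne Driemel, Sariel Har-Peled, and Carola Wenk.
\newblock Approximating the Fr\'echet distance for realistic curves in near linear time.
\newblock {\em Discret. Comput. Geom.}, 48(1):94--127, 2012.

\bibitem{FKS}
Michael~L. Fredman, J\'anos Koml\'os, and Endre Szemer\'edi.
\newblock Storing a sparse table with $O(1)$ worst case access time.
\newblock {\em J. ACM}, 31(3):538--544, 1984.

\bibitem{Gao}
Jie Gao.
\newblock A linear-size well-separated pair decomposition for unit disk graphs.
\newblock arXiv:2611.22049, 2026.

\bibitem{GZ}
Jie Gao and Li~Zhang.
\newblock Well-separated pair decomposition for the unit-disk graph metric and its applications.
\newblock In {\em Proc. STOC}, pages 483--492, 2003.

\bibitem{GW}
Joachim Gudmundsson and Sampson Wong.
\newblock A well-separated pair decomposition for low density graphs.
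\newblock In {\em Proc. SODA}, 2026. arXiv:2411.08204.

\bibitem{HP}
Sariel Har-Peled.
\newblock {\em Geometric Approximation Algorithms}.
\newblock American Mathematical Society, 2011.

\bibitem{HM}
Sariel Har-Peled and Manor Mendel.
\newblock Fast construction of nets in low-dimensional metrics and their applications.
\newblock {\em SIAM J. Comput.}, 35(5):1148--1184, 2006.

\bibitem{HRR}
Sariel Har-Peled, Benjamin Raichel, and Eliot~W. Robson.
\newblock Well-separated pairs decomposition revisited.
\newblock arXiv:2509.05997, 2025.

\bibitem{LT}
Hung Le and Cuong Than.
\newblock Greedy spanners in Euclidean spaces admit sublinear separators.
\newblock In {\em Proc. SODA}, pages 3287--3310, 2022.

\bibitem{LipTar}
Richard~J. Lipton and Robert~E. Tarjan.
\newblock Applications of a planar separator theorem.
\newblock In {\em Proc. FOCS}, pages 162--170, 1977.

\bibitem{PT}
Mihai P\u{a}tra\c{s}cu and Mikkel Thorup.
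\newblock Dynamic integer sets with optimal rank, select, and predecessor search.
\newblock In {\em Proc. FOCS}, 2014. arXiv:1408.3045.

\bibitem{ST}
Daniel~D. Sleator and Robert~E. Tarjan.
\newblock A data structure for dynamic trees.
\newblock In {\em Proc. STOC}, pages 114--122, 1981.

\bibitem{Stappen}
A.~Frank van~der Stappen.
\newblock {\em Motion Planning amidst Fat Obstacles}.
\newblock PhD thesis, Utrecht University, 1994.

\end{thebibliography}

\end{document}
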